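# Multicolour bipartite Ramsey numbers of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bipartite Ramsey numbers of paths have been studied since the 1970s, but little is known for general trees. Let $T$ be any tree with vertex classes of sizes $t_1\ge t_2$. We show that its $2$-colour bipartite Ramsey number is $(2+o(1))t_1$, with no restriction on degrees or diameter. For every $k$, the $k$-colour number is $(k+o(1))t_1$ whenever $t_1\ge(2-\frac{3}{2k})t_2$, and this threshold is best possible up to the constant $3/2$. We also show that the largest $k$-colour bipartite Ramsey number of a tree with classes of size at most $t$ is $(2k-3+O(1/k)+o(1))t$. So the bound $2k-3$, proved for paths by Bucić, Letzter and Sudakov, holds up to $O(1/k)$ for all trees, and in this generality it cannot be improved.

## 1 Introduction

Trees are among the few graphs whose Ramsey numbers one can hope to determine, and even for them the problem is open. Burr [6] conjectured that the $2$-colour Ramsey number of a tree depends only on the sizes of its two vertex classes. For trees of small maximum degree this holds asymptotically by a theorem of Haxell, Łuczak and Tingley [13], and exactly by a theorem of Montgomery, Pavez-Signé and Yan [16]. However, Norin, Sun and Zhao [18] showed that it fails by a constant factor for some double stars.

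We consider the corresponding problem for bipartite hosts. Let $r_k^{\rm bip}(H)$ be the least $N$ such that every $k$-edge-colouring of $K_{N,N}$ contains a monochromatic copy of $H$.

For paths, Faudree and Schelp [10] and Gyárfás and Lehel [11] settled the case of two colours. Bucić, Letzter and Sudakov [4, 5] showed that for a path on $2t$ vertices the answer is $(3+o(1))t$ when $k=3$ and $(5+o(1))t$ when $k=4$. They also proved the upper bound $(2k-3+o(1))t$ for all $k\ge4$, and $(2k-3.5+\frac1{k-2}+o(1))t$ for $k\geq 8$.

Other results concern either bounded degree or very small diameter. Shen, Lin and Liu [20] and Mota [17] treated balanced graphs of bounded degree and small bandwidth. Double stars were studied by Hattingh and Joubert [12], Alm, Hommowun and Schneider [2], DeCamillis and Song [9], and Bal, DeBiasio and Oren-Dahan [3].

Our results apply to all trees. A *$(t_1,t_2)$-tree* is a tree whose vertex classes have sizes $t_1\ge t_2$. Throughout, $k$ is fixed and $o(1)$ tends to zero as $t_1\to\infty$, uniformly over the trees concerned. The first theorem shows that the bipartite analogue of Burr's conjecture is asymptotically true without exception.

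**Theorem 1.** *Every $(t_1,t_2)$-tree $T$ satisfies $r_2^{\rm bip}(T)=(2+o(1))t_1$.*

The upper bound is the case $k=2$ of the following theorem.

**Theorem 2.** *Let $k\ge2$ and $\xi>0$, let $t_1$ be sufficiently large, and let $1\le t_2\le t_1$. If*
$$N\ge(1+\xi)\max\Big\{kt_1,\ \Big(2k-1-\frac{t_2}{t_1}\Big)t_2\Big\},$$
*then in every $k$-colouring of $K_{N,N}$ there is one colour containing all trees with classes of sizes at most $t_1$ and $t_2$.*

For $k\ge3$, standard colourings give $r_k^{\rm bip}(T)>\max\{k(t_1-1),(2k-4)(t_2-1)\}$ (see Section 4). So Theorem 2 determines the bipartite Ramsey number of every tree up to an additive error of $3t_2+o(t_1)$. In a wide range of ratios it determines the number asymptotically.

**Corollary 3.** *Let $k\ge2$. If $T$ is a $(t_1,t_2)$-tree with $t_1\ge(2-\frac3{2k})t_2$, then $r_k^{\rm bip}(T)=(k+o(1))t_1$.*

For balanced trees we find the second-order term in the worst case. Let $S_t$ be the double star whose two centres both have degree $t$. This is a $(t,t)$-tree.

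**Theorem 4.** *Let $k\ge3$. Every tree $T$ with both classes of size at most $t$ satisfies*
$$r_k^{\rm bip}(T)\le\Big(2k-3+\frac4{k-2}+o(1)\Big)t.$$
*On the other hand, $r_k^{\rm bip}(S_t)\ge(2k-3-o(1))t$.*

For $S_t$ itself, an upper bound with coefficient $2k-3+O(1/k)$ and a lower bound with coefficient $2k-4$ were given in [3]. Theorem 4 reduces this gap to $O(1/k)$. Together with [5], it shows that paths are not the hardest trees when $k$ is large. Its lower bound also shows that the constant $3/2$ in Corollary 3 cannot be replaced by anything larger than $3$.

### 1.1 Method and organisation of the paper

Łuczak's method [15] reduces problems about paths to problems about connected matchings. These do not suffice for trees with vertices of large degree. We use instead a *good edge*, which is an edge each of whose ends has a large fractional matching anchored in its own neighbourhood. Structures of this kind come from work on the Loebl–Komlós–Sós and Erdős–Sós conjectures [1, 7, 19], and our embedding lemma follows the pattern of those papers.

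The main new step is Lemma 6. It bounds the number of edges in a graph with no good edge, and the bound charges vertices of large degree very little. Every vertex has large degree in some colour, so this saves almost a whole colour at each vertex. Counting the vertices that have large degree in only one colour is an idea from [5], which was used for double stars in [3].

We find good edges in Section 2 and use them to embed trees in Section 3. The colourings for the lower bounds are in Section 4, and Section 5 lists some open problems.

## 2 Good edges in weighted bipartite graphs

A *weighting* of a bipartite vertex set $V=X\cup Y$ is a function $w\colon X\times Y\to[0,1]$. Its *edges* are the pairs of positive weight, and $N(Z)$ is the neighbourhood of $Z$ with respect to these edges. We write $w(v,Z)$ for the total weight from $v$ to $Z$, $d(v)$ for the total weight at $v$, and $e(w)$ for the total weight of all edges. If $Z$ is a subset of one side, $\overline Z$ is its complement in that side.

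Let $p,q>0$. For a probability distribution $f$ on the edges, let $f(u)$ be the probability of the set of edges at $u$. A vertex $v$ is *$(p,q)$-good* if there is such an $f$ with

- $p\,f(u)\le w(v,u)$ for all $u$ on the side opposite to $v$, and
- $q\,f(u)\le1$ for all $u$ on the same side as $v$.

An edge is *$(a,b)$-good* if one of its ends is $(a,b)$-good and the other is $(b,a)$-good.

**Proposition 5.** *Suppose that $v$ is not $(p,q)$-good. Then there is a set $Z$ on the side opposite to $v$ such that, with $\alpha=|N(Z)|$, the following hold.*

1. *$w(v,\overline Z)<p(1-\alpha/q)$. In particular, $\alpha<q$.*
2. *Every $z\in Z$ has $d(z)\le\alpha$.*
3. *If $d(v)\ge p$, then $v\in N(Z)$.*
4. *Every set $U$ on the same side as $Z$ satisfies $|N(U\cup Z)|-|N(U)|\le\frac qp|Z\setminus U|$.*

*Proof.* Say $v\in X$. Join a source to each $y\in Y$ by an arc of capacity $w(v,y)/p$. Direct all edges from $Y$ to $X$ with infinite capacity, and join each $x\in X$ to a sink by an arc of capacity $1/q$. This network has no flow of value $1$. By the max-flow min-cut theorem, the minimum over $Z\subseteq Y$ of
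$$\varphi(Z)=\frac{w(v,\overline Z)}p+\frac{|N(Z)|}q$$
is less than $1$. Let $Z$ attain the minimum.

This gives (1), and (2) holds because weights are at most $1$. If $d(v)\ge p$, then (1) implies $w(v,Z)>0$, which gives (3). For (4), use $\varphi(Z\cap U)\ge\varphi(Z)$ to obtain
$$|N(Z)\setminus N(U)|\le|N(Z)|-|N(Z\cap U)|\le\frac qp\,w(v,Z\setminus U)\le\frac qp|Z\setminus U|.\qquad\square$$

We call such a set $Z$ a *$(p,q)$-certificate* for $v$. Once a certificate $Z_v$ has been chosen, we write $\alpha_v=|N(Z_v)|$.

**Lemma 6.** *Let $0<b\le a\le2b$, and suppose that $w$ has no $(a,b)$-good edge. Let $H=\{v:d(v)\ge a\}$. Then*
$$e(w)\le b\,|V\setminus H|+\frac b2\Big(1-\frac ba\Big)|H|.$$

*Proof.* Let $L=\{v:d(v)<b\}$ and $M=V\setminus(H\cup L)$. Let $H_2$ be the set of $(a,b)$-good vertices in $H$, and let $H_1=H\setminus H_2$. No neighbour of a vertex of $H_2$ is $(b,a)$-good. Let $H_2'$ be the set of vertices of $H_2$ that have a neighbour in $H_2$.

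Choose an $(a,b)$-certificate $Z_v$ for each $v\in H_1$, and a $(b,a)$-certificate $Z_v$ for each $v\in H_2'$. Write $s^+=\max\{s,0\}$. We claim that
$$\sum_{v\in H_1}\frac ab(b-\alpha_v)+\sum_{v\in H_2'}\frac ba(b-\alpha_v)^+\le\sum_{z\in L}(b-d(z)).\tag{2.1}$$

Fix $\tau\in[0,b)$. Let $S_1$ and $S_2$ consist of the vertices $v$ with $\alpha_v\le\tau$ in $H_1\cap X$ and $H_2'\cap X$, respectively. Put
$$U_1=\bigcup_{v\in S_1}Z_v,\qquad U=U_1\cup\bigcup_{v\in S_2}Z_v.$$
Adding the certificates one at a time and using Proposition 5(4), we get
$$|N(U_1)|\le\frac ba|U_1|,\qquad |N(U)\setminus N(U_1)|\le\frac ab|U\setminus U_1|.$$
By Proposition 5(3), $S_1\subseteq N(U_1)$ and $S_2\subseteq N(U)$. The sets $S_1$ and $S_2$ are disjoint and $b\le a$, so
$$\frac ab|S_1|+\frac ba|S_2|\le\frac ab|N(U_1)|+\frac ba|N(U)\setminus N(U_1)|\le|U|\le|\{z\in Y:d(z)\le\tau\}|.$$
Integrating over $\tau$, and adding the same inequality with $X$ and $Y$ exchanged, proves (2.1).

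We now bound the weight of three classes of edges.

- The edges meeting $L$ have weight at most $\sum_{z\in L}d(z)$.
- If $v\in H_1$, then $Z_v\subseteq L$. So the edges meeting $H_1$ but not $L$ have weight at most $\sum_{v\in H_1}\frac ab(b-\alpha_v)$.
- If $v\in H_2'$, then $Z_v\cap H=\emptyset$. So the edges inside $H_2$ have weight at most
$$\frac12\sum_{v\in H_2'}\frac ba(a-\alpha_v)\le\frac b2\Big(1-\frac ba\Big)|H|+\sum_{v\in H_2'}\frac ba(b-\alpha_v)^+.$$

By (2.1), these classes together have weight at most $b|L|+\frac b2(1-\frac ba)|H|$.

Each remaining edge lies inside $M$ or joins $M$ to $H_2$. It suffices to show that the remaining edges have weight at most $b|M|$.

Let $v\in M$. If $v$ is not $(b,a)$-good, choose a $(b,a)$-certificate $Z_v$. Otherwise $v$ has no neighbour in $H_2$. In that case we let $Z_v$ consist of all vertices on the opposite side outside $H$, and we set $\alpha_v=a$. In both cases:

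- $Z_v\cap H=\emptyset$;
- $d(z)\le\alpha_v$ for all $z\in Z_v$;
- the remaining edges from $v$ to $\overline{Z_v}$ have weight at most $b(1-\alpha_v/a)$.

Let $v$ pay each remaining edge $vz$ the amount
$$w(v,z)\quad\text{if }z\notin Z_v,\qquad\qquad \frac{b\,\alpha_v}{a\,d(v)}\,w(v,z)\quad\text{if }z\in Z_v.$$
Then $v$ pays at most $b$ in total. A remaining edge $vz$ receives its full weight from one end, unless $v,z\in M$, $z\in Z_v$ and $v\in Z_z$. In that case it receives its weight multiplied by
$$\fr ba\Big(\frac{\alpha_v}{d(v)}+\frac{\alpha_z}{d(z)}\Big)\ge\frac ba\Big(\frac{d(z)}{d(v)}+\frac{d(v)}{d(z)}\Big)\ge\frac{2b}a\ge1.\qquad\square$$

An *$(R,\gamma)$-system* consists of $k$ weightings $w_1,\dots,w_k$, called colours, of a vertex set with $|X|=|Y|=R$. We require that $\sum_cw_c(x,y)\le1$ for every pair, and that $\sum_cd_c(v)\ge(1-\gamma)R$ for every vertex.

**Theorem 7.** *Let $0<b\le a\le2b$ and $(1-\gamma)R>\max\{ka,(2k-1-b/a)b\}$. Then every $(R,\gamma)$-system has an $(a,b)$-good edge in some colour.*

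*Proof.* Suppose not, and sum Lemma 6 over the colours. Every vertex has degree at least $a$ in some colour, so it contributes at most $(k-1)b+\frac b2(1-\frac ba)$ to the right-hand side. Hence
$$(1-\gamma)R^2\le\sum_ce(w_c)\le R\Big(2k-1-\frac ba\Big)b,$$
a contradiction. $\square$

When $a=b$ and $k$ is large, we can save almost another unit.

**Theorem 8.** *Let $k\ge7$, $\gamma\le1/100$, $t>0$ and $(1-2\gamma)R\ge(2k-3+\frac4{k-2})t$. Then every $(R,\gamma)$-system has a $(t,t)$-good edge in some colour.*

*Proof.* Suppose not. In this proof, *good* means $(t,t)$-good. A vertex is *heavy* in colour $c$ if $d_c(v)\ge t$, and *light* otherwise. Every vertex is heavy in some colour. Call a vertex *special in $c$* if $c$ is the only such colour. Set
$$Q=(1-\gamma)R,\qquad D=Q-(k-1)t,\qquad\sigma=\frac{tR}{Q-kt}.$$
A vertex that is special in $c$ has $d_c(v)\ge D$. Since $Q\ge(2k-3)t$ and $k\ge7$, we have
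$$t\le\sigma\le\frac{2k-3}{(1-\gamma)(k-3)}\,t\le3t\le D-2t.\tag{2.2}$$

Fix a colour $c$. Let $H$ and $L$ be its sets of heavy and light vertices. Let $P\subseteq X$ and $P'\subseteq Y$ be its sets of special vertices. Let $B$ be the set of heavy vertices that are not good, and choose a $(t,t)$-certificate $Z_v$ for each $v\in B$. Then $Z_v\subseteq L$, and so
$$w_c(v,H)<t-\alpha_v\qquad\text{for all }v\in B.\tag{2.3}$$

We first show that $|P|,|P'|\le\sigma$. Each $x\in P$ sends weight at least $D-t$ to $L\cup B$. Indeed, if $x$ is good then all its neighbours lie in $L\cup B$, and if $x$ is not good then this follows from (2.3). Each vertex of $L\cup B$ receives weight at most $t$ from $H$. Thus $|P|(D-t)\le tR$, which says that $|P|\le\sigma$. The same argument applies to $P'$.

Next we show that
$$\sum_{v\in B}(t-\alpha_v)+\sum_{v\in B\cap(P\cup P')}(t-\alpha_v)\le\sum_{z\in L}(t-d_c(z)).\tag{2.4}$$
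For $\tau\in[0,t)$, let $S=\{v\in B\cap X:\alpha_v\le\tau\}$ and $U=\bigcup_{v\in S}Z_v$. Then $S\subseteq N(U)$. By Proposition 5(4), adding a certificate to a set $U'$ never decreases $|U'|-|N(U')|$. Hence $|U|\ge|S|$.

If $S$ contains a special vertex $v$, start the union with $Z_v$. We have $|Z_v|\ge D-t$ and $|N(Z_v)|<t$, so (2.2) gives $|U|\ge|S|+\sigma$. In either case,
$$|S|+|S\cap P|\le|U|\le|\{z\in Y:d_c(z)\le\tau\}|.$$
Integrating over $\tau$ and adding the symmetric inequality proves (2.4).

Let $w_c[F]$ denote the weight in colour $c$ of the edges inside a set $F$. Every edge inside $H$ has an end in $B$. So (2.3) and (2.4) give
$$w_c[H]+w_c[P\cup P']\le\sum_{z\in L}(t-d_c(z)).$$
Since $e(w_c)=\sum_{z\in L}d_c(z)+w_c[H]-w_c[L]$, it follows that
$$e(w_c)+w_c[L]+w_c[P\cup P']\le t|L|.\tag{2.5}$$

Now sum (2.5) over the colours, writing $s_c=|P|$ and $s_c'=|P'|$ for colour $c$. Suppose that $x\in X$ and $y\in Y$ are special in the same colour. Then both are light in every other colour. So the whole weight $\sum_cw_c(x,y)$ is counted by the second and third terms on the left.

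The total weight missing from $X\times Y$ is at most $\gamma R^2$. Therefore the left-hand sides sum to at least $(1-2\gamma)R^2+\sum_cs_cs_c'$. A special vertex is light in $k-1$ colours, and any other vertex is light in at most $k-2$. Hence
$$(1-2\gamma)R^2\le(2k-4)tR+\sum_c(ts_c+ts_c'-s_cs_c').$$
The function $ts+ts'-ss'$ is affine in each variable. As $\sigma\ge t$, checking the corners shows that its maximum on $[0,\sigma]^2$ is $t\sigma$.

Put $\rho=(1-2\gamma)R/t$, so that $\rho\le Q/t$. Dividing by $tR$, we obtain
$$\rho\le2k-4+\frac{k\sigma}{R}\le2k-4+\frac k{\rho-k}.$$
However,
$$(\rho-2k+4)(\rho-k)>\frac{k+2}{k-2}\,(k-3)\ge k,$$
which is a contradiction. $\square$

## 3 From good edges to trees

A pair of disjoint vertex sets $(U,V)$ of density $d$ is *$\varepsilon$-regular* if every pair $U'\subseteq U$, $V'\subseteq V$ with $|U'|\ge\varepsilon|U|$ and $|V'|\ge\varepsilon|V|$ has density within $\varepsilon$ of $d$. In that case, for any $V'\subseteq V$ with $|V'|\ge\varepsilon|V|$, all but at most $\varepsilon|U|$ vertices of $U$ have at least $(d-\varepsilon)|V'|$ neighbours in $V'$. We use the following standard form of Szemerédi's regularity lemma (see [14]).

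**Lemma 9.** *For all $k$ and $\varepsilon>0$ there is $R_0$ such that the following holds for large $N$. Every $k$-colouring of $K_{N,N}$ has $R\le R_0$ disjoint clusters on each side, all of the same size $m\ge(1-\varepsilon)N/R$. Each cluster forms a pair that is $\varepsilon$-regular in every colour with all but at most $\varepsilon R$ clusters on the other side.*

**Lemma 10.** *Let $0<\eta,\delta<1$ and $0<\sqrt\varepsilon\le\delta^2\eta/100$, and let $m$ be sufficiently large in terms of these constants and $R$. Let $G$ be a bipartite graph with disjoint clusters $X_1,\dots,X_R$ on one side and $Y_1,\dots,Y_R$ on the other, all of size $m$. Let $w$ be a weighting of the clusters such that each pair of positive weight is $\varepsilon$-regular, with density equal to its weight and at least $\delta$.*

*If $w$ has an $(a,b)$-good edge, then $G$ contains every tree $T$ whose classes $A,B$ satisfy $|A|\le(1-\eta)am$ and $|B|\le(1-\eta)bm$.*

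*Proof.* Let the good edge be $xy$. By symmetry we may assume that $x$ is one of the $X_i$ and is $(b,a)$-good, and that $y$ is one of the $Y_j$ and is $(a,b)$-good. So there are distributions $f,g$ on the edges of $w$ such that, for all $i$ and $j$,
$$a f(X_i)\le1,\qquad bf(Y_j)\le w(x,Y_j),\qquad ag(X_i)\le w(y,X_i),\qquad bg(Y_j)\le1.$$
These inequalities imply $a,b\le R$, so $|T|\le2Rm$. Choose $0<\beta\le\varepsilon$ such that $4R\exp(-\varepsilon/(\beta R))<1$. We shall embed $A$ into the clusters $X_i$ and $B$ into the clusters $Y_j$.

*Cutting the tree.* Root $T$. Repeatedly cut off a lowest vertex whose remaining subtree has more than $\beta m$ vertices, together with that subtree. The vertices so chosen, together with the root, form a set $W_0$ of size at most $2R/\beta+1$. All components of $T-W_0$ have at most $\beta m$ vertices.

For each such component $K$, let $s$ be the parent of its root. Add to $W_0$ every vertex of $K$ that is in the same class as $s$ and has a child in $W_0$. Call the resulting set $W$, so that $|W|\le2|W_0|$. Call its elements *seeds*, and call the components of $T-W$ *shrubs*.

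By construction, all seeds adjacent to a given shrub lie in one class. A shrub has *type 1* if this class is $A$, and *type 2* otherwise. For $h\in\{1,2\}$, let $a_h$ and $b_h$ be the total numbers of vertices of $A$ and of $B$ in shrubs of type $h$.

*Allocating space.* Partition each $X_i$ into $X_i^0,X_i^1,X_i^2$, and each $Y_j$ into $Y_j^0,Y_j^1,Y_j^2$, so that
$$|X_i^h|=\Big\lceil\frac{a_h}a+\frac{\eta m}3\Big\rceil,\qquad|Y_j^h|=\Big\lceil\frac{b_h}b+\frac{\eta m}3\Big\rceil\qquad(h=1,2).$$
The parts with superscript $0$ then have size at least $\eta m/4$. Seeds will go into the parts $x^0$ and $y^0$ of the clusters $x$ and $y$. Shrubs of type $h$ will go into parts with superscript $h$.

Give $X_i^1$, $Y_j^1$, $X_i^2$ and $Y_j^2$ the respective *quotas*
$$\frac{a_1}a+3\sqrt\varepsilon m,\qquad\frac{b_1}bw(x,Y_j)+3\sqrt\varepsilon m,\qquad\frac{a_2}aw(y,X_i)+3\sqrt\varepsilon m,\qquad\frac{b_2}b+3\sqrt\varepsilon m.$$

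For $u\in x^0$, let $J(u)$ be the set of $j$ with $w(x,Y_j)>0$ for which $u$ has at least $(w(x,Y_j)-\varepsilon)|Y_j^1|$ neighbours in $Y_j^1$. Call $u$ *suitable* if

- $\sum_{j\in J(u)}f(Y_j)\ge1-\sqrt\varepsilon$, and
- $u$ has at least $(\delta-\varepsilon)|y^0|$ neighbours in $y^0$.

By regularity and Markov's inequality, at most $(\sqrt\varepsilon+\varepsilon)m$ vertices of $x^0$ are unsuitable. Define suitable vertices of $y^0$ symmetrically, using $g$ and the sets $X_i^2$.

*The embedding.* Fix an order of the seeds and shrubs in which each comes after the one containing its parent. We embed them in this order, and stop if the number of used vertices in some part exceeds its quota. We maintain two properties.

- Every seed is mapped to a suitable vertex.
- The parent of a seed in $A$ is mapped to a vertex with at least $(\delta-\varepsilon)|x^0|$ neighbours in $x^0$, and symmetrically for seeds in $B$.

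A seed can always be embedded, because $(\delta-\varepsilon)\eta m/4>(\sqrt\varepsilon+\varepsilon)m+|W|$.

Now let $K$ be a shrub of type 1; type 2 is symmetric. Let $u$ be the image of its parent. Choose an edge $X_iY_j$ at random according to $f$, conditioned on $j\in J(u)$. Let $X'$ and $Y'$ be the sets of unused vertices in $X_i^1$ and $Y_j^1$. No quota has been exceeded, so $|X'|\ge\delta\eta m/4$. For the same reason, the number of neighbours of $u$ in $Y'$ is at least
$$(w(x,Y_j)-\varepsilon)|Y_j^1|-\frac{b_1}bw(x,Y_j)-3\sqrt\varepsilon m\ge\frac{\delta\eta m}3-4\sqrt\varepsilon m\ge\frac{\delta\eta m}4.$$

Call a vertex of $X'$ *typical* if it has at least $(\delta-\varepsilon)|Y'|$ neighbours in $Y'$. Call a vertex of $Y'$ *typical* if it has at least $(\delta-\varepsilon)|X'|$ neighbours in $X'$ and at least $(\delta-\varepsilon)|x^0|$ neighbours in $x^0$. Both $X_iY_j$ and $xY_j$ are edges of $w$, so each of $X'$ and $Y'$ has at most $2\varepsilon m$ vertices that are not typical.

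Map the root of $K$ to a typical neighbour of $u$ in $Y'$. Map each later vertex of $K$ to an unused typical neighbour of the image of its parent. This is possible because $(\delta-\varepsilon)\delta\eta m/4>2\varepsilon m+\beta m$. All seeds adjacent to $K$ lie in $A$, so the two properties are preserved.

*The quotas.* It remains to show that, with positive probability, the procedure never stops. Given the past, a shrub $K$ of type 1 adds in expectation at most $|K\cap B|f(Y_j)/(1-\sqrt\varepsilon)$ used vertices to $Y_j^1$. Since $b_1/b\le m$, these conditional expectations sum to at most
$$\frac{b_1f(Y_j)}{1-\sqrt\varepsilon}\le\frac{b_1}bw(x,Y_j)+2\sqrt\varepsilon m.$$
This is $\sqrt\varepsilon m$ less than the quota of $Y_j^1$. The same holds for the other three kinds of parts.

The increment caused by $K$ lies in $[0,|K|]$, and $\sum_K|K|^2\le2\beta Rm^2$. By the Azuma–Hoeffding inequality, applied to the stopped process, a given quota is exceeded with probability at most $\exp(-\varepsilon/(\beta R))$. There are $4R$ quotas, so the choice of $\beta$ completes the proof. $\square$

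**Proof of Theorem 2.** Let $\mu$ be the maximum in the statement, and put $t_2'=\max\{t_2,t_1/2\}$. Since $(2k-\frac32)\frac{t_1}2<kt_1$, we have
$$\max\{kt_1,(2k-1-t_2'/t_1)t_2'\}\le\mu.$$

Choose small $\eta,\delta>0$, and then $\varepsilon$ as in Lemma 10, so that $\gamma=\varepsilon+k\delta$ satisfies
$$\gamma\le1/100,\qquad(1-2\gamma)(1-\varepsilon)(1-\eta)(1+\xi)>1.$$
Apply Lemma 9 to the colouring. Let $w_c(X_i,Y_j)$ be the density of colour $c$ on the pair if the pair is regular in all colours and this density is at least $\delta$. Let it be zero otherwise. Each cluster has total weight at least $(1-\varepsilon)(1-k\delta)R$, so these weightings form an $(R,\gamma)$-system.

Set $\lambda=1/((1-\eta)m)$. Then
$$(1-2\gamma)R\ge(1-2\gamma)(1-\varepsilon)N/m>\lambda\mu.\tag{3.1}$$
By Theorem 7 with $a=\lambda t_1$ and $b=\lambda t_2'$, some colour has an $(a,b)$-good edge. As $m\ge(1-\varepsilon)N/R_0$ is large, Lemma 10 shows that this colour contains every tree with classes of sizes at most $t_1$ and $t_2'$. $\square$

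**Proof of the upper bound in Theorem 4.** For $k\le6$, Theorem 2 gives the coefficient $2k-2$, which is at most $2k-3+\frac4{k-2}$. For $k\ge7$, repeat the preceding proof with $\mu=(2k-3+\frac4{k-2})t$. By (3.1), Theorem 8 gives a $(\lambda t,\lambda t)$-good edge, and Lemma 10 applies. $\square$

## 4 Lower bounds

Let $T$ be a $(t_1,t_2)$-tree. Colour $K_{k,k}$ with $k$ perfect matchings, and replace each vertex by $t_1-1$ vertices. Every monochromatic component is then a copy of $K_{t_1-1,t_1-1}$, so
$$r_k^{\rm bip}(T)>k(t_1-1).\tag{4.1}$$

**Proof of Theorem 1 and Corollary 3.** The lower bounds follow from (4.1). For the upper bounds, we check that the maximum in Theorem 2 equals $kt_1$.

For $k=2$, this holds because
$$2t_1-(3-t_2/t_1)t_2=(2t_1-t_2)(t_1-t_2)/t_1\ge0.$$
For general $k$, it is clear if $t_1\ge2t_2$. If instead $(2-\frac3{2k})t_2\le t_1<2t_2$, then $(2k-1-t_2/t_1)t_2\le(2k-\frac32)t_2\le kt_1$. $\square$

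DeBiasio, Gyárfás, Krueger, Ruszinkó and Sárközy [8] showed that for $k\geq 3$ the graph $K_{2k-4,2k-4}$ has a $k$-colouring in which all monochromatic components are stars. Replace each vertex by $t_2-1$ vertices. Every monochromatic component then has a side with fewer than $t_2$ vertices. This gives the bound $r_k^{\rm bip}(T)>(2k-4)(t_2-1)$ quoted in the introduction.

For double stars one can do better. A colouring has no monochromatic $S_t$ if every edge has an end whose degree in the colour of that edge is less than $t$.

**Proof of the lower bound in Theorem 4.** Fix a small $\xi>0$, and let $N=\lfloor(2k-3-\xi)t\rfloor$ and $p=k/(2k-3)\le1$. Split $X$ into $k$ almost equal parts $X_c$. Split $Y$ into $\binom k2$ almost equal parts $Y_{ij}$, indexed by unordered pairs of colours.

Colour the edges between $X_c$ and $Y_{ij}$ independently, as follows.

- If $c\in\{i,j\}$, use the other colour of the pair.
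- Otherwise, use colour $c$ with probability $p$, and each of $i$ and $j$ with probability $(1-p)/2$.

Let $y\in Y_{ij}$ and $c\notin\{i,j\}$. Up to $O_k(1)$, the expected degree of $y$ in colour $c$ is $pN/k=N/(2k-3)$. Let $x\in X_c$ and $i\ne c$. Up to $O_k(1)$, the expected degree of $x$ in colour $i$ is
$$\frac N{\binom k2}\Big(1+\frac{(k-2)(1-p)}2\Big)=\frac N{2k-3}.$$
By Chernoff's inequality, for large $t$ there is an outcome in which all these degrees are less than $t$.

An edge of colour $c$ either has an end in $X\setminus X_c$, or has an end in some $Y_{ij}$ with $c\notin\{i,j\}$. Hence there is no monochromatic $S_t$. $\square$

Finally, Theorem 1 does not extend to three colours, although the formula $(3+o(1))t$ holds for paths. As far as we know, colourings showing this first appeared in [3]. We give a short example for completeness.

Take parts $X_1,X_2,X_3$ of sizes $3m,2m,m$ and parts $Y_1,Y_2,Y_3$ of sizes $m,2m,3m$. Colour the edges independently, using the following probabilities for the three colours.

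| | $Y_1$ | $Y_2$ | $Y_3$ |
|---|---|---|---|
| $X_1$ | $(0,\ .55,\ .45)$ | $(.31,\ .69,\ 0)$ | $(.5,\ 0,\ .5)$ |
| $X_2$ | $(.95,\ .05,\ 0)$ | $(.5,\ 0,\ .5)$ | $(0,\ .69,\ .31)$ |
| $X_3$ | $(.5,\ 0,\ .5)$ | $(0,\ .05,\ .95)$ | $(.45,\ .55,\ 0)$ |

Colour $i$ does not appear between $X_i$ and $Y_i$. Every vertex outside $X_i\cup Y_i$ has expected degree at most $1.95m$ in colour $i$. Since $6/1.95>3.07$, it follows that $r_3^{\rm bip}(S_t)>3.07t$ for large $t$.

## 5 Concluding remarks and open problems

Our results are asymptotic. The most natural question is whether (4.1) is exact for two colours, that is, whether $r_2^{\rm bip}(T)=2t_1-1$ for every $(t_1,t_2)$-tree $T$. This is known for paths with an even number of vertices [10, 11] and for double stars [2, 12].

Let $\rho_k$ be the infimum of the numbers $\rho\ge1$ such that $r_k^{\rm bip}(T)=(k+o(1))t_1$ for all trees with $t_1\ge\rho t_2$. Theorem 1 says that $\rho_2=1$. Every $(t_1,t_2)$-double star contains $S_{t_2}$, so Corollary 3 and Theorem 4 give
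$$2-\frac3k\le\rho_k\le2-\frac3{2k}\qquad(k\ge3).$$
It would be interesting to determine $\rho_k$. We also do not know whether $S_t$ is asymptotically the hardest $(t,t)$-tree for every fixed $k$. This is true for $k=2$, and Theorem 4 shows that it is true up to $O(t/k)$ in general.

Finally, we have not settled the question in [5] about paths with five or more colours. Theorem 4 shows that any argument lowering the coefficient below $2k-3$ must use a property of paths that double stars lack.
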